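# Hierarchical Coded Caching with Any Number of Layers: Order-Optimal Rate Region and Unbounded Inter-Layer Tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** In hierarchical coded caching, a server reaches its users through a tree of cache-equipped mirrors, and each layer of links has its own rate. For two layers, Karamchandani *et al.* approximated the rate region within a constant multiplicative and additive gap and showed that, up to this gap, both rates can be minimized together. We consider any number of layers, with arbitrary fan-outs and cache sizes per level. When the number of files is at least the square of the number of users, we characterize the rate region at the given cache sizes within a universal multiplicative constant, with no additive term. The region is described by an explicit convex program and is achieved by uncoded placement. The converse holds for all codes and uses pairs of demands that agree on a small group of users. It shows that the two-layer picture fails from three layers on: the tension between layers is unbounded, and cut-set bounds are not order-optimal for the region.

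## I. Introduction

Coded caching uses stored content to make one transmission useful to users with different requests [1], [2]. Content delivery networks usually have several levels of caches between the server and the users. Karamchandani *et al.* [3] raised two questions about such hierarchies. Which link rates are achievable with given cache sizes? Must a low rate in one layer be paid for in another?

They answered both questions approximately for two layers. There, the rate region is a quadrant up to a multiplicative gap of 60 and an additive gap of 16, so the layers have almost no tension. They conjectured that some tension remains within this gap. To the best of our knowledge, no order-optimal characterization at fixed cache sizes has been obtained for three or more layers.

### A. Main Contributions

- We characterize the rate region of the $L$-layer hierarchy within a constant factor, for all sufficiently large libraries. The factor does not depend on $L$, the fan-outs or the cache sizes.

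- We prove an outer bound that couples the layers. It shows that cache content which enables multicasting in a lower layer is largely redundant for the layers above. No linearity or uncoded placement is assumed.

- We give a three-layer network in which the first two rates have individual minima $0$ and at most $U$, while $R_1R_2\ge U^2/600$ whenever $R_2$ is well below the uncoded rate. Thus no multiplicative and additive gap makes the region a box. Setting $U=1$ confirms the conjecture of [3] for many users and large libraries.

### B. Comparison with Related Caching Works

Tree networks with caches only at the leaves were treated in [2]. For two layers, Zhang *et al.* [4] reduced the gaps of [3] to 48 and 4, and further schemes appear in [5], [6]. Liu *et al.* [7] studied inter-layer tension for one mirror with two users. Takita *et al.* [8] considered schemes for other numbers of layers.

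Our scheme is assembled from the forwarding scheme of [2] and the memory sharing of [3], so the new part of this work is the converse. Its starting intuition, that multicasting needs overlapping caches, appears as a heuristic in [3]. We also use three known tools: symmetrization by space sharing [9], averaging over demands with Han's inequality [10], and the Margulis–Russo derivative formula [11].

Section II states the model, Section III gives a toy example, and Section IV presents the results. Sections V and VI prove the inner and outer bounds. Sections VII and VIII discuss limitations and conclude. The gap analysis is in the appendices.

**Notations:** We write $[n]=\{1,\dots,n\}$ and $(x)^+=\max\{x,0\}$, and $\mathbf 1(\cdot)$ is an indicator. Terms $o(F)$ refer to $F\to\infty$ with the network and the number of files fixed.

## II. Problem Formulation

### A. System Model and Definitions

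A server at level $0$ holds $N$ independent, uniformly distributed $F$-bit files $W=(W_1,\dots,W_N)$. For $j\in[L]$, each node at level $j-1$ has $K_j$ children. The nodes at level $L$ are the users. A level-$j$ node has
$$U_j=K_{j+1}\cdots K_L$$
users below it. In particular, $U_L=1$ and $U_0$ is the total number of users.

*1) Placement Phase:* Each node at level $j\in[L]$ stores an arbitrary function of $W$ of at most $\mu_jNF+o(F)$ bits, where $\mu_j\in[0,1]$.

*2) Delivery Phase:* Each user requests a file, and the demand is known to all nodes. For $\ell\in[L]$, each node at level $\ell-1$ broadcasts at most $R_\ell F+o(F)$ bits to its children. These broadcasts form *layer $\ell$*. The server's message is a function of $W$. Any other node computes its message from its cache and the message it received. Each user decodes from its cache and the message it received.

**Definition 1 (Rate region).** The region $\mathcal R^*$ consists of all $R=(R_1,\dots,R_L)$ for which there is a sequence of codes, with $F\to\infty$, whose error probability vanishes for every demand.

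Since there are finitely many demands, randomized codes give the same region.

**Definition 2 (Shortfall and off-path memory).** For $\ell\in[L]$ and integers $t\ge1$, let
$$\varepsilon_\ell=1-\sum_{j\ge\ell}\mu_j,\qquad G(t)=\sum_{j=1}^L\big(\lceil t/U_j\rceil-1\big)\mu_j .$$

The shortfall $\varepsilon_\ell$, which may be negative, is the fraction of the library that does not fit in the caches on one path below layer $\ell$. The quantity $G(t)$ is the memory on the paths to the first $t$ users, excluding the path to the first user. It is non-decreasing, and $G(1)=0$.

## III. A Toy Example

Let $(K_1,K_2,K_3)=(1,K,U)$ and $(\mu_1,\mu_2,\mu_3)=(\tfrac12,\tfrac12,0)$. One top mirror serves $K$ lower mirrors, each with $U$ users who have no cache.

If the top mirror stores the first half of every file and the lower mirrors store the second half, then $R_1=0$ and $R_2=KU/2$. If the lower mirrors instead run the scheme of [2], then $R_2\le U$, but the server must transmit.

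To interpolate, fix $w\in(0,\tfrac12]$ and split every file into three parts.

- A part of size $\tfrac12-w$ is stored at every lower mirror.
- A part of size $\tfrac12$ is stored at the top mirror. Each lower mirror stores a fraction $w$ of it, as in [2].
- The remaining part, of size $w$, comes from the server. Each lower mirror stores half of it, as in [2].

This gives $R_1\le wU$ and $R_2\le wU+\frac{1-w}{2w}U\le U/w$. Hence $R_1R_2\le U^2$.

The overlap between the two levels cannot be avoided by coding. Consider two demands that agree on the users of one lower mirror. Given that mirror's cache, the two layer-2 messages reveal the same files, so they are strongly dependent. However, a short message cannot be strongly dependent on a different partner for each of the $K$ mirrors. The cache must therefore be correlated with the layer-2 messages. When $R_1$ is small, these messages are almost functions of the top cache. Section VI makes this argument precise.

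## IV. Main Results

### A. Inner Bound

Consider variables $a_{ij}\ge m_{ij}\ge0$ for $0\le i\le j\le L$, with $m_{ii}=0$, that satisfy
$$\sum_{i\le j}a_{ij}=1,\qquad \sum_{k\ge j}a_{jk}+\sum_{i<j}m_{ij}\le\mu_j\quad(j\in[L]).\tag{1}$$
Let $\widehat{\mathcal R}$ be the set of all $R$ such that, for some choice of these variables,
$$R_\ell\ \ge\ \sum_{i<\ell}\ \sum_{j\ge i}\ \frac{a_{ij}^2}{a_{ij}/U_{\ell-1}+\mathbf 1(j\ge\ell)\,m_{ij}/U_j}\qquad(\ell\in[L]),\tag{2}$$
where $0/0=0$.

**Theorem 1.** For every $N$, if $R\in\widehat{\mathcal R}$, then $2R$ is achievable with uncoded placement.

**Remark 1.** Here $a_{ij}$ is the size of a file part that is stored completely at level $i$ and partially at level $j$. The partial copy occupies memory $m_{ij}$. Each term in (2) is quadratic over linear, so (1)–(2) is a convex program in $O(L^2)$ variables.

### B. Outer Bound

**Theorem 2.** Let $N\ge U_0^2$ and $R\in\mathcal R^*$. There are numbers $0\le e_1\le\dots\le e_L\le1$ with $e_\ell\ge\varepsilon_\ell$ that have the following properties. Write $s_\ell=R_\ell/e_\ell$ when $e_\ell>0$.

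(a) For every $\ell\in[L]$ and $t\in[U_{\ell-1}]$,
$$R_\ell\ge t\,\big(e_\ell-G(t)\big).\tag{3}$$

(b) Let $L\ge\ell_1>\dots>\ell_r>\ell\ge1$ and $t\in[U_{\ell_1-1}]$. Suppose that, for all $i\in[r]$,
$$e_{\ell_i}>0,\qquad e_{\ell_i}\ge4G(t),\qquad s_{\ell_i}\le U_{\ell_i-1}/32,$$
and that $s_{\ell_{i+1}}\le s_{\ell_i}/32$ for $i<r$. Then
$$\frac{t}{128}\sum_{i=1}^r\frac{e_{\ell_i}}{s_{\ell_i}}\ \le\ e_\ell-\varepsilon_\ell+G(t)+\frac{R_\ell}{7s_{\ell_r}}.\tag{4}$$

**Remark 2.** The number $e_\ell$ is the fraction of the library left undetermined by one path of caches below layer $\ell$. Inequality (3) is a cut-set bound. In (4), the left side is the memory that $t$ users spend on multicasting in the lower layers, and $e_\ell-\varepsilon_\ell$ measures the memory wasted along a path.

### C. Order Optimality

**Theorem 3.** Let $N\ge U_0^2$. For all $L$, all fan-outs and all cache sizes,
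$$2\,\widehat{\mathcal R}\ \subseteq\ \mathcal R^*\ \subseteq\ \tfrac1{40000}\,\widehat{\mathcal R}.$$

*Proof:* See Appendix A.

Thus any rate vector achieved by any code is matched within a universal factor by uncoded placement, in all layers at once and with the same caches.

**Corollary 1.** In the network of Section III with $N\ge(KU)^2$, every achievable $R$ with $R_2\le KU/64$ satisfies
$$R_1R_2\ge U^2/600 .$$
Consequently, for every constant $c$ there is a three-layer network in which no code achieves $R_\ell\le c\,R_\ell^{\min}+c$ for all $\ell$. Here $R_\ell^{\min}$ is the minimum of $R_\ell$ over $\mathcal R^*$.

**Remark 3.** For $U=1$, this is the two-layer example of [3] with one mirror and both cache sizes equal to half the library. It is conjectured there that $(R_1,R_2)=(0,1)$ is not achievable. Corollary 1 proves this for $K\ge64$ and $N\ge K^2$. In fact, $R_1=0$ forces $R_2>K/64$.

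A second source of tension is that different layers compete for the same user memory.

**Corollary 2.** Let $K_1=\dots=K_{L-1}=1$ and $K_L=K$. Let $\mu_j=2^{j-L}$ for $j<L$, and $0<\mu_L=\mu\le2^{-L}$. If $K\ge2/\mu$ and $N\ge K^2$, then every code has a layer with $R_\ell\ge cL\,R_\ell^{\min}$, where $c>0$ is an absolute constant.

*Proof of both corollaries:* See Appendix B.

### D. Comparison with Previous Works

| | [3] | [4] | This paper |
|---|---|---|---|
| Layers | 2 | 2 | any |
| Multiplicative gap | 60 | 48 | $8\cdot10^4$ |
| Additive gap | 16 | 4 | none |

Our constant is not optimized, and [3] needs only $N\ge U_0$. The main difference lies in the shape of the region. By Corollary 1, bounds that constrain each rate separately cannot approximate it when $L\ge3$.

## V. Achievable Scheme (Proof of Theorem 1)

Split every file into parts of relative sizes $a_{ij}$ and treat the parts separately. Fix $(i,j)$ with $a_{ij}>0$, and put $\pi=m_{ij}/a_{ij}$.

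*1) Placement:* Every level-$i$ node stores the whole part. If $\pi=0$, nothing else is stored, and the requested parts are sent uncoded from level $i$.

Suppose $\pi>0$. Let $\mathcal K$ be the set of level-$j$ descendants of a level-$i$ node. Split the part of file $d$ into pieces $W_{d,T}$, for $T\subseteq\mathcal K$, of relative sizes $\pi^{|T|}(1-\pi)^{|\mathcal K|-|T|}$. Node $k\in\mathcal K$ stores the pieces with $k\in T$. By (1), all memory constraints hold.

*2) Delivery:* There are $U_j$ rounds. In each round, node $k\in\mathcal K$ requests the file $d_k$ of one of its users. The level-$i$ node forms the packet
$$\bigoplus_{k\in T}W_{d_k,T\setminus\{k\}}$$
for every nonempty $T\subseteq\mathcal K$. Each node at levels $i,\dots,j-1$ sends the packets whose set $T$ contains one of its descendants. Each node in $\mathcal K$ cancels the terms it has stored and recovers the requested part. It then passes this part down uncoded.

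*3) Overall Rate:* The part does not use the layers $\ell\le i$. On a layer $\ell>j$, it costs $a_{ij}U_{\ell-1}$. For $i<\ell\le j$, a sender has $P=U_{\ell-1}/U_j$ descendants in $\mathcal K$, and the cost is
$$a_{ij}U_j\,\frac{1-\pi}{\pi}\big(1-(1-\pi)^P\big)\ \le\ \min\Big\{a_{ij}U_{\ell-1},\ \frac{a_{ij}^2U_j}{m_{ij}}\Big\}.$$
In every case, the cost is at most twice the corresponding term of (2). ∎

## VI. Paired-Demand Converse (Proof of Theorem 2)

### A. Definitions of Groups

Take a sequence of codes achieving $R$. Run one copy of the code for each automorphism of the tree, on disjoint portions of the files. After this symmetrization,
$$H\big(W\mid\text{caches at levels }\ell,\dots,L\text{ on the path to a user}\big)$$
is the same for all users. Along a subsequence it equals $e_\ell NF+o(F)$ for every $\ell$. Clearly $0\le e_1\le\dots\le e_L\le1$ and $e_\ell\ge\varepsilon_\ell$.

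Fix $t\in[U_0]$, and let $k$ be the largest level with $U_k\ge t$. If $t=1$, every user is a *group*. Otherwise, put $b=\lceil t/U_{k+1}\rceil$. Under each level-$k$ node, form $\lfloor K_{k+1}/b\rfloor$ disjoint runs of $b$ consecutive children. The first $t$ users under each run form a group.

We have $b\le K_{k+1}$ and $b\le 2t/U_{k+1}$. So whenever $t\le U_{\ell-1}$, all nodes at level $\ell-1$ have the same number $P_\ell$ of groups below them, and
$$P_\ell\ge U_{\ell-1}/(4t).\tag{5}$$

For a group $g$ and a layer $\ell$ with $t\le U_{\ell-1}$, let $Y_g^\ell$ collect the caches at levels $\ge\ell$ on the paths to the users of $g$. It consists of one path and at most $G(t)NF+o(F)$ further bits. Hence
$$H(W\mid Y_g^\ell)\ge\big(e_\ell-G(t)\big)NF-o(F).\tag{6}$$
All users of $g$ lie below one level-$(\ell-1)$ node. Its message and $Y_g^\ell$ suffice to simulate their decoders.

We use Han's inequality in the following form. For any random variable $V$, the average of $H(W_D\mid V)$ over all $t$-subsets $D\subseteq[N]$ is at least $\frac tNH(W\mid V)$.

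If $g$ requests a set $D$ of $t$ distinct files, Fano's inequality gives $R_\ell F\ge H(W_D\mid Y_g^\ell)-o(F)$. Averaging over $D$ and using (6) proves (3). In particular, $s_\ell\ge1$ whenever $e_\ell>0$.

### B. Design of the Demands

Assume the hypotheses of part (b). For each $i\in[r]$, choose an even integer $n_i$ with
$$\frac{N}{16s_{\ell_i}}\le n_i\le\frac{N}{8s_{\ell_i}}.$$
Since $s_{\ell_i}\le U_0/32$ and $N\ge U_0^2$, the lower end is at least $2U_0$. Thus $n_i$ exists, and $n_i/2$ is at least the number of groups. The geometric decrease of $s_{\ell_i}$ gives
$$n_1+\dots+n_i\le\frac{N}{7s_{\ell_i}}.\tag{7}$$

We construct a random list $\mathcal D_i$ of $n_i$ demands, indexed by $\mathbb Z_{n_i/2}\times\{0,1\}$. Give the groups distinct shifts $\gamma_g\in\mathbb Z_{n_i/2}$. Call the indices $(z,0)$ and $(z+\gamma_g,1)$ *$g$-partners*.

For every group $g$ and every pair of $g$-partners, draw an independent, uniformly random tuple of $t$ distinct files. Group $g$ requests this tuple in both demands. Users outside all groups request file 1. Every demand has exactly one $g$-partner, and its partners for different groups are distinct.

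Below, entropies are computed for fixed lists, and $\mathbb E$ averages over the lists and any random index sets.

### C. Correlation Between Caches and Messages

Put $\ell_{r+1}=\ell$. For a group $g$, let $X_{g,i}^{\le h}$ be the messages sent on layer $\ell_i$ by its ancestor at level $\ell_i-1$, for all demands in $\mathcal D_1,\dots,\mathcal D_h$. Define
$$\kappa_{g,i}=I\big(Y_g^{\ell_i};X_{g,i}^{\le i}\mid X_{g,i}^{\le i-1}\big).$$

**Lemma 1.** For each $i\in[r]$, the average of $\mathbb E\,\kappa_{g,i}$ over all groups is at least
$$\frac{t\,e_{\ell_i}}{128\,s_{\ell_i}}NF-o(F).$$

*Proof:* Fix a sender at level $\ell_i-1$, and abbreviate $e=e_{\ell_i}$ and $Y_g=Y_g^{\ell_i}$. Let $C$ be the sender's messages for $\mathcal D_1,\dots,\mathcal D_{i-1}$. Let $X_x$ be its message for the demand of $\mathcal D_i$ with index $x$.

For a fixed $x$, let $S_p$ contain each other index independently with probability $p$. Order the indices by independent uniform labels in $[0,1]$. The chain rule gives, for each group $g$ below the sender,
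$$\mathbb E\,\kappa_{g,i}=\sum_x\int_0^1\mathbb E\,I\big(Y_g;X_x\mid C,X_{S_p}\big)\,dp.\tag{8}$$

For $y\ne x$, put
$$J_{xy}(p)=\mathbb E\,I\big(X_x;X_y\mid C,X_{S_p\setminus\{y\}}\big).$$
The function $f(p)=\mathbb E\,H(X_x\mid C,X_{S_p})$ is multilinear in the inclusion probabilities of the indices. Hence $-f'(p)=\sum_yJ_{xy}(p)$, and
$$\sum_{y\ne x}\int_0^1J_{xy}(p)\,dp=f(0)-f(1)\le R_{\ell_i}F+o(F).\tag{9}$$

Now let $y$ be the $g$-partner of $x$. Let $D$ be the set of files that $g$ requests in both demands, and put $B=(C,X_{S_p\setminus\{y\}})$. Together with $Y_g$, each of $X_x$ and $X_y$ decodes $W_D$. Therefore
$$\begin{aligned}
I(Y_g;X_x\mid B,X_y)&=I(Y_g;X_x\mid B)+I(X_x;X_y\mid B,Y_g)-I(X_x;X_y\mid B)\\
&\ge H(W_D\mid B,Y_g)-I(X_x;X_y\mid B)-o(F).
\end{aligned}\tag{10}$$

The tuple that defines $D$ is used only in demands $x$ and $y$, so it does not affect $B$. By (7), $B$ has at most $eNF/7+o(F)$ bits. Han's inequality, (6) and $G(t)\le e/4$ now give
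$$\mathbb E\,H(W_D\mid B,Y_g)\ge t\Big(e-\frac e4-\frac e7\Big)F-o(F)\ge\frac{te}{2}F-o(F).$$

The event $y\in S_p$ has probability $p$ and is independent of $S_p\setminus\{y\}$. When it fails, the mutual information in (8) is still non-negative. By (10), the term for $x$ in (8) is thus at least
$$\int_0^1p\Big(\frac{te}2F-J_{xy}(p)\Big)dp-o(F)\ \ge\ \frac{te}4F-\int_0^1J_{xy}(p)\,dp-o(F).$$

Average this over the $P_{\ell_i}$ groups below the sender. They give distinct partners $y$, so by (9) and (5) the subtracted integral averages to at most
$$\frac{R_{\ell_i}F}{P_{\ell_i}}\le\frac{4t\,e\,s_{\ell_i}}{U_{\ell_i-1}}F\le\frac{te}8F,$$
up to $o(F)$. Summing over the $n_i\ge N/(16s_{\ell_i})$ indices $x$ and averaging over the senders completes the proof. ∎

### D. Overall Memory Constraint

**Lemma 2.** For every group $g$ and every choice of the lists,
$$\sum_{i=1}^r\kappa_{g,i}\le\Big(e_\ell-\varepsilon_\ell+G(t)+\frac{R_\ell}{7s_{\ell_r}}\Big)NF+o(F).$$

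*Proof:* For $i\in[r+1]$, put $\Phi_i=H(Y_g^{\ell_i}\mid X_{g,i}^{\le i-1})$. Let $A_i$ be the caches of the ancestors of $g$ at levels $\ell_{i+1},\dots,\ell_i-1$. Then $Y_g^{\ell_{i+1}}=(A_i,Y_g^{\ell_i})$.

The messages $X_{g,i}^{\le i}$ are a function of $A_i$ and $X_{g,i+1}^{\le i}$, so
$$\Phi_{i+1}\le H(A_i)+H\big(Y_g^{\ell_i}\mid X_{g,i}^{\le i}\big)=H(A_i)+\Phi_i-\kappa_{g,i}.$$
Summing over $i$ and using the cache sizes,
$$\Phi_{r+1}\le\big(1-\varepsilon_\ell+G(t)\big)NF-\sum_i\kappa_{g,i}+o(F).$$

On the other hand, $Y_g^\ell$ contains a full path of caches, so its entropy is at least $(1-e_\ell)NF-o(F)$. By (7),
$$\Phi_{r+1}\ge H(Y_g^\ell)-H\big(X_{g,r+1}^{\le r}\big)\ge\Big(1-e_\ell-\frac{R_\ell}{7s_{\ell_r}}\Big)NF-o(F).$$
Comparing the two bounds proves the lemma. ∎

Average Lemma 2 over the groups and the lists, apply Lemma 1, and let $F\to\infty$. This gives (4) and proves Theorem 2. ∎

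## VII. Discussions and Future Works

*1) Library size:* The condition $N\ge U_0^2$ provides enough demands to give every group its own partners. We do not know whether Theorem 3 holds for smaller libraries.

*2) Irregular trees:* The proof uses equal fan-outs and equal cache sizes within each level. The order-optimal region of an irregular tree at fixed cache sizes is not determined here.

## VIII. Conclusion

For large libraries, we determined the rate region of hierarchical coded caching with any number of layers within a universal constant factor. Memory sharing among simple uncoded-placement schemes is order-optimal. From three layers on, the rates can be in unbounded tension, and the paired-demand converse captures this tension up to a constant.

## Appendix A: Proof of Theorem 3

The first inclusion is Theorem 1. For the second, let $R\in\mathcal R^*$ and take $e_\ell$ and $s_\ell$ from Theorem 2. We construct a solution of (1) for which the right side of (2) is at most $40000R_\ell$.

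### A. Critical Layers

Scan the layers in the order $L,L-1,\dots,1$. For $0\le i\le L$, let $\sigma_i$ be the value of $s$ at the critical layer with the smallest index greater than $i$. Set $\sigma_i=\infty$ if there is none. Call layer $\ell$ *critical* if
$$e_\ell>0\quad\text{and}\quad s_\ell\le\min\{\sigma_\ell,U_{\ell-1}\}/32 .$$
The values $s_\ell$ of successive critical layers in the scan decrease by a factor of at least 32. Define
$$(\tau_\ell,b_\ell)=\begin{cases}(s_\ell,\ e_\ell),&\ell\text{ critical},\\ \big(\min\{\sigma_\ell,U_{\ell-1}\},\ 32R_\ell/\tau_\ell\big),&\text{otherwise}.\end{cases}$$
In both cases,
$$e_\ell\le b_\ell,\qquad b_\ell\tau_\ell\le32R_\ell,\qquad R_\ell/\sigma_\ell\le b_\ell/32.\tag{11}$$

Let $\ell^*$ minimize $b_\ell+(-\varepsilon_\ell)^+$, let $w$ be the minimum, and put $\omega=w/5$. Call layer $\ell$ *live* if $\varepsilon_\ell+\omega>0$. If $\ell$ is live, so is every layer of larger index.

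A live layer has $(-\varepsilon_\ell)^+\le\omega$, and hence $b_\ell\ge4\omega$. Since $\varepsilon_\ell\le e_\ell\le b_\ell$, every layer satisfies
$$(\varepsilon_\ell+\omega)^+\le\tfrac54b_\ell.\tag{12}$$

Let $t$ be the largest integer in $[U_0]$ with $G(t)\le\omega$. Let $\mathcal C$ be the set of live critical layers. For $\ell\in\mathcal C$, we have $e_\ell\ge4\omega\ge4G(t)$. Applying (3) with $\min\{t,U_{\ell-1}\}$ users gives $s_\ell\ge\frac34\min\{t,U_{\ell-1}\}$. Since $s_\ell\le U_{\ell-1}/32$, it follows that
$$t<U_{\ell-1}\quad\text{and}\quad s_\ell\ge\tfrac34t\qquad(\ell\in\mathcal C).\tag{13}$$

**Lemma 3.** $\displaystyle\sum_{\ell\in\mathcal C}\frac{e_\ell}{s_\ell}\le\frac{800\,\omega}{t}$.

*Proof:* The layers of $\mathcal C$ with $\ell\le\ell^*$ have $e_\ell\le e_{\ell^*}\le w$. By (13) and the geometric spacing of the $s_\ell$, they contribute at most $2w/t$.

The remaining layers $\ell_1>\dots>\ell_r$ of $\mathcal C$, if any, satisfy the hypotheses of Theorem 2(b) with top layer $\ell^*$. We have $e_{\ell^*}-\varepsilon_{\ell^*}\le w$ and $s_{\ell_r}\ge\sigma_{\ell^*}$. By (11), the right side of (4) is at most $w+w/5+w/224$. These layers therefore contribute at most $155w/t$.

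The total is at most $157w/t\le800\omega/t$. ∎

### B. Memory Allocation

We reserve memory $\nu_j$ at level $j$ for partial copies. If $\mathcal C$ is empty, set all $\nu_j=0$.

Otherwise, Lemma 3 gives $\omega>0$, and (13) gives $t<U_0$. By the maximality of $t$,
$$\omega<G(t+1)=\sum_j\lfloor t/U_j\rfloor\mu_j\le t\sum_{j:\,U_j\le t}\frac{\mu_j}{U_j}.$$
Choose $\theta\in(0,1)$ so that $\nu_j=\theta\mu_j\mathbf 1(U_j\le t)$ satisfies $\sum_j\nu_j/U_j=\omega/t$. Then $\sum_j\nu_j\le\omega$, and the numbers $p_j=t\nu_j/(\omega U_j)$ sum to 1. By (13),
$$p_j>0\ \Longrightarrow\ j\ge\ell\ \text{ for every }\ell\in\mathcal C.\tag{14}$$

Fill the remaining memory from the users upward. That is, put $\rho_0=0$ and
$$\rho_\ell=\Big(1-\sum_{j\ge\ell}(\mu_j-\nu_j)\Big)^+\quad(\ell\in[L+1]),\qquad a_i=\rho_{i+1}-\rho_i\quad(0\le i\le L).$$
Then $a_i\le\mu_i-\nu_i$ for $i\ge1$, and $\sum_{i<\ell}a_i=\rho_\ell$. For $\ell\in[L]$, (12) gives
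$$\rho_\ell\le(\varepsilon_\ell+\omega)^+\le\tfrac54b_\ell.\tag{15}$$
In particular, if $a_i>0$, then every layer $\ell>i$ is live.

If $a_i=0$ or $\sigma_i=\infty$, set $a_{ii}=a_i$. Otherwise, $\sigma_i=s_\ell$ for some $\ell\in\mathcal C$ with $\ell>i$. For each $j$ with $p_j>0$, set
$$a_{ij}=p_ja_i,\qquad m_{ij}=\frac{a_{ij}U_j}{1000\,\sigma_i}.$$
All other variables are zero. By (14), these indices satisfy $j>i$. By (13) and $U_j\le t$, we have $m_{ij}\le a_{ij}$.

Group the indices $i$ by the critical layer that defines $\sigma_i$. Then (15) and Lemma 3 give
$$\sum_im_{ij}\le\frac{p_jU_j}{1000}\sum_{\ell\in\mathcal C}\frac{\rho_\ell}{s_\ell}\le\frac{p_jU_j}{1000}\cdot\frac54\cdot\frac{800\,\omega}{t}=\nu_j .$$
Hence (1) holds.

### C. Rates

Fix $\ell$ and a term of (2) with $i<\ell$ and $a_{ij}>0$. We claim that this term is at most $1000\,a_{ij}\tau_\ell$.

The term never exceeds $a_{ij}U_{\ell-1}$, which settles the case $\tau_\ell=U_{\ell-1}$. Otherwise, $\tau_\ell=s_{\ell'}$ for a critical layer $\ell'\ge\ell$. Since $\ell'>i$ and $a_i>0$, we have $\ell'\in\mathcal C$ and $\sigma_i\le s_{\ell'}$. By (14), $j\ge\ell'\ge\ell$. The term is therefore at most
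$$a_{ij}^2U_j/m_{ij}=1000\,a_{ij}\sigma_i\le1000\,a_{ij}\tau_\ell .$$

Summing and using (15) and (11), the right side of (2) is at most
$$1000\,\rho_\ell\tau_\ell\le1250\,b_\ell\tau_\ell\le40000\,R_\ell .\qquad∎$$

## Appendix B: Proof of Corollaries 1 and 2

### A. Corollary 1

Here $\varepsilon_1=0$, $e_2\ge\varepsilon_2=\frac12$ and $G(U)=0$. Inequality (3) with $t=U$ gives $e_1\le R_1/U$ and $s_2\ge U$.

If $R_2\le KU/64$, then $s_2\le2R_2\le U_1/32$. Apply (4) with $r=1$, $\ell_1=2$, $\ell=1$ and $t=U$ to obtain
$$\frac{U}{512R_2}\le\frac{Ue_2^2}{128R_2}\le e_1+\frac{R_1}{7s_2}\le\frac{8R_1}{7U}.$$
Thus $R_1R_2\ge U^2/600$.

Section III shows that $R_1^{\min}=0$ and $R_2^{\min}\le U$. Given $c\ge1$, take $K\ge128c$ and $U>1200c^2$. A code with $R_1\le c$ and $R_2\le cU+c\le2cU$ would violate the product bound. ∎

### B. Corollary 2

Put $r_\ell=2^{\ell-L}$. The mirrors below layer $\ell$ can store disjoint parts of total size $1-r_\ell$. Serving the rest from the server with $\pi=\mu/r_\ell$ at the users shows that $R_\ell^{\min}\le r_\ell^2/\mu$.

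Let $R$ be achievable. By Theorem 3, $\widehat R=40000R$ satisfies (1)–(2) for some variables. Since $U_j=K$ for $j<L$, every denominator in (2) is at most
$$q_{ij}=2a_{ij}/K+\mathbf 1(j=L)\,m_{ij}.$$
Moreover, $\sum q_{ij}\le2/K+\mu\le2\mu$.

Arrange the parts along $[0,1]$ in increasing order of $i$, and let $\varphi=q_{ij}/a_{ij}$ on part $(i,j)$. By (1), the parts with $i<\ell$ have total length at least $\varepsilon_\ell\ge r_\ell/2$. They therefore cover $I_\ell=(r_\ell/4,r_\ell/2)$. The Cauchy–Schwarz inequality gives
$$\widehat R_\ell\ge\int_{I_\ell}\frac1\varphi\ge\frac{(r_\ell/4)^2}{\int_{I_\ell}\varphi}.$$

The $L$ intervals $I_\ell$ are disjoint, so one of them has $\int_{I_\ell}\varphi\le2\mu/L$. For that layer,
$$\widehat R_\ell\ge \frac{L\,r_\ell^2}{32\mu}\ge\frac{L}{32}R_\ell^{\min}.\qquad∎$$
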